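# Truncating in two orders: a short proof of the symmetric strong diameter two property for spaces of Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langemets and Rueda Zoca proved that $\mathrm{Lip}_0(M)$ has the symmetric strong diameter two property whenever $M$ is unbounded or not uniformly discrete. We give a short, self-contained proof based on one identity for maxima and minima. A variant removes the extension hypothesis from their vector-valued theorem and gives a direct proof of their theorem on the octahedrality of $\mathrm{Lip}_0(M,X^*)$.

## 1. Introduction

All Banach spaces are real. For a map $f$ on a metric space $M$, $\|f\|$ denotes its Lipschitz constant. We regard $\mathrm{Lip}_0(M,X)$ as the space of Lipschitz maps $M\to X$ **modulo constants**, and write $\mathrm{Lip}_0(M)=\mathrm{Lip}_0(M,\mathbb R)=\mathcal F(M)^*$. Completing $M$ changes neither these spaces nor the hypotheses below, so we assume that $M$ is complete.

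A *slice* of the unit ball $B_E$ of a Banach space $E$ is a set $\{f\in B_E:\phi(f)>1-\alpha\}$, where $\phi\in E^*$, $\|\phi\|=1$ and $\alpha>0$. The space $E$ has the *symmetric strong diameter two property* (SSD2P) if, for all slices $S_1,\dots,S_k$ and all small $\varepsilon>0$, there are $h\in E$ and
$$u_i,v_i\in S_i\quad\text{with}\quad u_i-v_i=2h\quad(1\le i\le k),\qquad \|h\|\ge 1-\varepsilon. \tag{1}$$
Putting $g_i=(u_i+v_i)/2$ gives the usual formulation $g_i,\ g_i\pm h\in S_i$.

The space $E$ is *octahedral* if, for every finite-dimensional subspace $Y$ and every $\varepsilon>0$, some unit vector $z$ satisfies $\|y+tz\|\ge(1-\varepsilon)(\|y\|+|t|)$ for all $y\in Y$ and $t\in\mathbb R$. By compactness of the unit sphere of $Y$, it is equivalent that for all unit vectors $y_1,\dots,y_k$ and all $\varepsilon>0$, some $z\in B_E$ satisfies $\|y_i+z\|>2-\varepsilon$ for every $i$.

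Our purpose is to give a simple proof of the main theorem of Langemets and Rueda Zoca.

**Theorem A** ([LR, Theorem 2.2]). *If $M$ is unbounded or not uniformly discrete, then $\mathrm{Lip}_0(M)$ has the SSD2P. In particular, $\mathcal F(M)^{**}$ is octahedral.*

### Previous proofs

Under the same hypothesis, Ivakhno [I] had shown that all slices have diameter two. Cascales et al. [CCGMR] obtained the SSD2P when $M$ has infinitely many cluster points, or is discrete but not uniformly discrete. I know of two proofs of the full theorem.

* The original proof [LR] quotes [CCGMR] for the discrete, not uniformly discrete case. For the other cases it uses a criterion from [HLLN], six sequences of radii, McShane's extension theorem, and case-by-case estimates of Lipschitz constants.
* Haller, Ostrak and Põldvere [HOP] represent functionals by finitely additive measures, verify two "long trapezoid" inequalities on annuli, and then apply an extension construction of Ostrak [O]. Their method, refined in [HKO], also covers some bounded uniformly discrete spaces, which we do not consider.

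### What is new

Both proofs construct a bump $h$ and flattened functions $g_i$, and must then estimate $\|g_i\pm h\|$. We write down the endpoints $u_i,v_i$ instead. With $\vee=\max$ and $\wedge=\min$, all real numbers $f,s$ satisfy
$$\big[(f\wedge s)\vee(-s)\big]-\big[(f\vee(-s))\wedge s\big]=2\max(-s,0). \tag{2}$$
Indeed, if $s\ge0$, both brackets equal the point of $[-s,s]$ nearest to $f$. If $s<0$, they equal $-s$ and $s$ respectively.

When $f$ and $s$ are $1$-Lipschitz functions, both brackets are automatically $1$-Lipschitz, and their difference does not depend on $f$. This replaces the extension theorems, the trapezoid inequalities and the estimates of $\|g_i\pm h\|$. From the earlier proofs we keep only two elementary observations, Lemmas 1 and 2, and we prove both. Section 2 is the entire proof of Theorem A.

Sections 3 and 4 are supplements treating the two vector-valued theorems of [LR]. Let $X$ be any nonzero Banach space.

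**Theorem B.** *If $M$ is unbounded or not uniformly discrete, then $\mathrm{Lip}_0(M,X)$ has the SSD2P, and $(\mathcal F(M)\widehat\otimes_\pi X)^{**}$ is octahedral.*

In [LR, Theorem 2.6] the SSD2P is proved under the assumption that $X$-valued Lipschitz maps on subsets of $M$ extend to $M$ with the same constant. Without that assumption, Medina and Rueda Zoca [MR] proved that $\mathcal F(M)\widehat\otimes_\pi X$ is octahedral, and that its bidual is octahedral if $M$ has infinitely many cluster points. To my knowledge, Theorem B is new in this generality.

**Theorem C.** *If $\mathrm{Lip}_0(M)$ is octahedral, then so is $\mathrm{Lip}_0(M,X)$.*

For dual spaces $X$ this is [LR, Theorem 3.1], and the general case follows from [AM] and [MR]. Here only the proof is new. It uses neither the characterisation of length spaces in [AM] nor any extension theorem for operators.

## 2. Proof of Theorem A

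The first lemma uses the same three cases as [LR] and [HOP]. The second is [CCGMR, Lemma 1.5].

**Lemma 1.** *Let $M$ be unbounded or not uniformly discrete, and let $K>1$. There are points $p_n\ne q_n$ $(n\in\mathbb N)$ such that, with $r_n=d(p_n,q_n)$, the annuli*
$$A_n=\{x\in M:\ r_n/K<d(x,p_n)<Kr_n\}$$
*are pairwise disjoint.*

*Proof.* If $M$ is unbounded, keep $p_n=p$ fixed and choose $q_n$ with $r_{n+1}>K^2r_n$. If $M$ has a non-isolated point $p$, put $p_n=p$ and choose $q_n$ with $r_{n+1}<r_n/K^2$.

Otherwise, choose $p_n\ne q_n$ with $r_n\to0$. Then $(p_n)$ has no Cauchy subsequence, because the limit would not be isolated. So, after passing to a subsequence, there is $\delta>0$ with $d(p_n,p_m)\ge\delta$ for $n\ne m$ and $Kr_n<\delta/2$ for all $n$. ∎

**Lemma 2.** *Let $A_n\subset M$ be pairwise disjoint. If $w_n:M\to X$ vanishes off $A_n$ and $\|w_n\|\le2$, then $w_n\to0$ weakly in $\mathrm{Lip}_0(M,X)$.*

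*Proof.* A pair of points meets at most two of the $A_n$, so every finite sum $\sum\pm w_n$ has norm at most $4$. Hence $\sum|\phi(w_n)|\le4\|\phi\|$ for every functional $\phi$. ∎

*Proof of Theorem A.* Let $S_1,\dots,S_k$ be slices. For all small $\varepsilon\in(0,1)$ there are $f_i\in S_i$ with $\|f_i\|\le1-\varepsilon$. Apply Lemma 1 with $K=2/\varepsilon$.

Fix $n$ and drop it from the notation. Represent $f_i$ by the function with $f_i(p)=0$, and put
$$s(x)=d(x,q)-(1-\varepsilon)r,\qquad u_i=(f_i\wedge s)\vee(-s),\qquad v_i=(f_i\vee(-s))\wedge s.$$
The functions $u_i,v_i$ are $1$-Lipschitz. By (2), $u_i-v_i=2h$, where $h=\max(-s,0)$. Since $h(p)=0$ and $h(q)=(1-\varepsilon)r$, we have $\|h\|\ge1-\varepsilon$.

Let $x\notin A$ and $t=d(x,p)$. There are two possibilities:

* $t\le\varepsilon r/2$, and then $s(x)\ge\varepsilon r-t\ge t$;
* $t\ge2r/\varepsilon$, and then $s(x)\ge t-2r\ge(1-\varepsilon)t$.

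In both cases $|f_i(x)|\le(1-\varepsilon)t\le s(x)$. Thus $u_i=v_i=f_i$ off $A$.

Now let $n\to\infty$. By Lemma 2, $u_i-f_i$ and $v_i-f_i$ tend weakly to $0$. So for large $n$ we have $u_i,v_i\in S_i$ for every $i$. This proves (1).

The last assertion follows in the standard way. Given unit vectors $\phi_1,\dots,\phi_k\in\mathrm{Lip}_0(M)^*=\mathcal F(M)^{**}$, apply (1) to the slices defined by $\phi_i>1-\varepsilon$. Take a norm-one functional $\psi$ with $\psi(h)=\|h\|$. Then $\psi(u_i)=2\|h\|+\psi(v_i)\ge1-2\varepsilon$, so $\|\phi_i+\psi\|>2-3\varepsilon$. ∎

## 3. Proof of Theorem B

For vector-valued maps we replace truncation by a logarithmic cut-off, a classical device from capacity estimates. Radial cut-offs of other shapes are used to avoid extension theorems in [MR].

**Lemma 3.** *Let $\varepsilon>0$, $K=e^{1/\varepsilon}$, $p\ne q$, $r=d(p,q)$ and $\rho=d(\cdot,p)$. Put*
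$$\lambda(x)=\max\big(1-\varepsilon|\log(\rho(x)/r)|,\,0\big)\quad(x\ne p),\qquad\lambda(p)=0.$$
*Given $f:M\to X$ and $\xi\in X$ with $\|f\|\le L$ and $\|\xi\|\le L$, define*
$$G=(1-\lambda)f+\lambda g,\qquad\text{where } g=f(p)+\rho\,\xi.$$
*Then:*

1. *$G=f$ off $\{r/K<\rho<Kr\}$, and $\sup_x\|G(x)-f(x)\|\le2LKr$;*
2. *$G(q)-G(p)=r\xi$;*
3. *$\|G\|\le(1+2\varepsilon)L$.*

*Proof.* We have $\|g\|\le L$ and $\|g(x)-f(x)\|\le2L\rho(x)$. Moreover $0\le\lambda\le1$, $\lambda(q)=1$, and $\lambda$ vanishes off the annulus. This gives the first two claims.

For the third, let $\rho(y)\le\rho(x)$ and write
$$G(x)-G(y)=(1-\lambda(x))\big(f(x)-f(y)\big)+\lambda(x)\big(g(x)-g(y)\big)+\big(\lambda(x)-\lambda(y)\big)\big(g(y)-f(y)\big).$$
The first two terms together have norm at most $L\,d(x,y)$. The last term is zero if $y=p$. Otherwise its norm is at most
$$2L\varepsilon\,\rho(y)\log\frac{\rho(x)}{\rho(y)}\le2L\varepsilon\big(\rho(x)-\rho(y)\big)\le2L\varepsilon\,d(x,y).\qquad∎$$

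*Proof of Theorem B.* Let $S_1,\dots,S_k$ be slices and put $L=1/(1+2\varepsilon)$. For small $\varepsilon>0$ there are $f_i\in S_i$ with $\|f_i\|\le L$. Fix $\xi\in X$ of norm $L$ and apply Lemma 1 with $K=e^{1/\varepsilon}$.

At the pair $(p_n,q_n)$, let $u_i$ and $v_i$ be the maps given by Lemma 3 for $(f_i,\xi)$ and $(f_i,-\xi)$. They lie in the unit ball and equal $f_i$ off $A_n$. By Lemma 2 they lie in $S_i$ for large $n$. The difference $u_i-v_i=2\lambda\rho\,\xi$ is independent of $i$ and has norm at least $2L$. Since $L\to1$ as $\varepsilon\to0$, this proves the SSD2P.

Finally, $(\mathcal F(M)\widehat\otimes_\pi X)^*=\mathrm{Lip}_0(M,X^*)$ has the SSD2P by what we have just proved. Its dual is therefore octahedral, by the last paragraph of Section 2. ∎

## 4. Proof of Theorem C

We first show directly that Lipschitz constants are approached at arbitrarily close pairs of points. This is the locality property of [IKW]. The use of almost intermediate points follows ideas in [AG] and [V].

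**Lemma 4.** *Suppose that $\mathrm{Lip}_0(M)$ is octahedral.*

(a) *If $0<r=d(p,q)<R$, there is $z\in M$ with $d(p,z)+d(z,q)<R$ and $d(p,z),\,d(z,q)\ge r/5$.*

(b) *If $F:M\to X$ is Lipschitz and $0<c<\|F\|$, there are arbitrarily close points $p\ne q$ with $\|F(q)-F(p)\|>c\,d(p,q)$.*

*Proof.* (a) Put $a=d(\cdot,p)$ and $b=R-d(\cdot,q)$. If there is no such $z$, then $\{a<b\}=P\cup Q$, where $p\in P\subset B(p,r/5)$ and $q\in Q\subset B(q,r/5)$. These two sets have diameter at most $2r/5$ and are at distance at least $3r/5$ from each other.

Let $f=b$ on $Q$ and $f=a$ off $Q$. Then $f=a\vee b$ off $P$, so $f$ is $1$-Lipschitz both on $M\setminus Q$ and on $M\setminus P$. Also $0<f(y)-f(x)\le R$ for $x\in P$ and $y\in Q$. It follows that $f$ is Lipschitz and that
$$f(y)-f(x)>d(x,y)\quad\Longrightarrow\quad x\in P,\ y\in Q. \tag{3}$$
Since $f(q)-f(p)=R>r$, the number $\eta=\min(\|f\|-1,\,1/3)$ is positive.

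By octahedrality, there is $g$ of norm one with $\|f\pm g\|>\|f\|+1-\eta$. Choose pairs $(x_\pm,y_\pm)$ with
$$(f\pm g)(y_\pm)-(f\pm g)(x_\pm)>(\|f\|+1-\eta)\,d(x_\pm,y_\pm).$$
At these pairs the difference quotient of $f$ exceeds $1$, and that of $\pm g$ exceeds $2/3$. By (3), $x_\pm\in P$ and $y_\pm\in Q$, so $\pm\big(g(y_\pm)-g(x_\pm)\big)>2r/5$. Adding these two inequalities gives the contradiction
$$4r/5<g(y_+)-g(y_-)+g(x_-)-g(x_+)\le\operatorname{diam}Q+\operatorname{diam}P\le4r/5.$$

(b) Start with any pair satisfying the inequality and let $r=d(p,q)$. Choose $R\in(r,11r/10)$ with $\|F(q)-F(p)\|>cR$, and take $z$ from (a). By the triangle inequality, one of the pairs $(p,z)$, $(z,q)$ again satisfies the inequality in (b). Its points are at distance less than $R-r/5<9r/10$. Now iterate. ∎

*Proof of Theorem C.* Let $F_1,\dots,F_k\in\mathrm{Lip}_0(M,X)$ have norm one, and let $0<c<1$. Starting from $G_0=0$, we construct maps $G_j$ with $\|G_j\|<1$ and pairs $p_j\ne q_j$ such that
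$$\|(F_i+G_j)(q_i)-(F_i+G_j)(p_i)\|>2c\,d(p_i,q_i)\qquad(1\le i\le j). \tag{4}$$

Given $G_{j-1}$, put $L=\max(c,\|G_{j-1}\|)$ and fix $\varepsilon>0$ with $(1+2\varepsilon)L<1$. Lemma 4(b) provides $p_j\ne q_j$, at a distance $r$ as small as we wish, with $\|F_j(q_j)-F_j(p_j)\|>cr$. Let $\xi$ be the positive multiple of $F_j(q_j)-F_j(p_j)$ of norm $c$. Let $G_j$ be the map given by Lemma 3 for $(G_{j-1},\xi)$ at the pair $(p_j,q_j)$.

Then $\|G_j\|<1$, and (4) holds for $i=j$ because $G_j(q_j)-G_j(p_j)=r\xi$. Also, $G_j$ is uniformly within $2e^{1/\varepsilon}r$ of $G_{j-1}$. So the finitely many strict inequalities with $i<j$ persist if $r$ is small enough.

Thus $\|G_k\|<1$ and $\|F_i+G_k\|>2c$ for all $i$. Since $c<1$ was arbitrary, $\mathrm{Lip}_0(M,X)$ is octahedral. ∎
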